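\documentclass[aps,prl,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\newcommand{\ket}[1]{\vert #1\rangle}
\newcommand{\bra}[1]{\langle #1\vert}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Deterministic Bell pairs at any distance from Bose-Hubbard states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Melko \emph{et al.} [Phys. Rev. A {\bf 93}, 042336 (2016)] showed how a six-site Bose-Hubbard chain can partially entangle two qubits after post-selection. We give a procedure without post-selection and prove that it produces a Bell pair of fidelity $1-\epsilon$ at any separation. In two dimensions, two copies of the many-body state suffice. All operations conserve particle number and act inside patches of side $O(\log 1/\epsilon)$, whatever the distance. The ends of an $L$-site chain require $O(\log(L/\epsilon))$ rounds of two-copy interference. Both results hold for every positive repulsion and filling, in the ground state and in the canonical ensemble at any finite temperature. No spectral gap, decay of correlations or condensate is assumed.
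\end{abstract}

\maketitle

Islam \emph{et al.}~\cite{Islam} prepared two copies of a Bose-Hubbard chain, interfered them site by site, and inferred the R\'enyi entanglement entropy from the atom counts. Melko \emph{et al.}~\cite{Melko} asked whether the same apparatus can deliver this entanglement to two separated qubits. In their scheme each qubit is swapped with one end of a six-site chain, and the middle is discarded. After post-selection the qubits share a partially entangled mixed state, whose entanglement is largest near the superfluid-Mott transition. Nothing is guaranteed as the separation grows.

The entanglement that survives particle number conservation \cite{WV} has since been refined, computed and probed experimentally \cite{Barghathi,Casiano,Lukin}, mainly across a single cut. To reach distant qubits, the intervening sites can help by making measurements \cite{VPC}. The most general result of this kind is that a pure state yields Bell pairs at a rate equal to the smallest entanglement entropy of a separating cut \cite{SVW,HOW}. There the number of copies tends to infinity at fixed system size, and local operations are unrestricted. With a fixed number of copies, distance-independent entanglement has been established for states with special structure. These include ordered states \cite{VPC}, cluster and symmetry-protected states \cite{RBH,TTVV}, and the outputs of random shallow circuits \cite{MHM}, whose correlations have a strictly finite range. In ordinary gapped and critical ground states, measurement-induced entanglement is typically found to decay with distance \cite{Cheng,Khanna}. We know of no distance-independent guarantee for a fixed number of copies of a Bose-Hubbard state at general coupling.

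Here we prove such a guarantee for two copies, the number already present in Ref.~\cite{Islam}. Each region holds a qubit that shifts the phase of the local atoms by $0$ or $\pi$. Shifting all atoms by $\pi$ leaves a state of definite particle number unchanged, and this fixes one of the two Bell stabilizers exactly. The other is recovered by comparing phases across the boundaries between regions, with the second copy as a reference. Using one copy as a phase reference for another is an established idea \cite{BRS}. So are parity readout through a bosonic phase \cite{NM} and the decoding of noisy parity checks on a plane \cite{DKLP,Perseguers,Zhu}. The difficulty in our setting is that the errors are fluctuations of an interacting state, which may be gapless or critical. Our main technical step is a large-deviation bound for them.

The atoms occupy a rectangular box $\Lambda$ in $d=1$ or $2$ dimensions, with open boundaries and Hamiltonian
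\begin{equation}
H=-J\sum_{\langle xy\rangle}(b_x^\dag b_y+{\rm h.c.})+\frac U2\sum_x n_x(n_x-1).
\label{eq:H}
\end{equation}
Fix any $J,U,\nu,T_0>0$. The resource is the Gibbs state of $N=\lceil\nu|\Lambda|\rceil$ atoms at a temperature $0\le T\le T_0$, where $T=0$ means the ground state. The letters $c$ and $C$ denote positive constants that depend only on $J,U,\nu,T_0$ and may change from line to line. We write $G_{xy}=\av{b_x^\dag b_y}$ and $\bar n_x=G_{xx}$.

The lattice is divided into patches that communicate only classically and share no phase reference. Every operation commutes with the number of atoms in its patch, as the superselection rule (SSR) requires. A single copy can then be useless: at $U=T=0$, fixing the patch occupations leaves a product state. Two copies escape this restriction because operational entanglement is superadditive \cite{WV}.

Let $1-\epsilon$ be the fidelity of the final state of two qubits $Q_A,Q_B$ with $\ket{\Phi^+}=(\ket{00}+\ket{11})/\sqrt2$, with no run discarded. Our first result concerns an $L\times L$ lattice tiled by $w\times w$ patches. \emph{For every $L$ and any two patches $A$ and $B$, two copies of the resource give}
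\begin{equation}
\epsilon\le Ce^{-cw}.
\label{eq:2d}
\end{equation}
The second concerns the chain, with each site its own patch. \emph{Qubits at its two ends reach infidelity at most $\epsilon\le1/2$ after}
\begin{equation}
k=\left\lceil 16M^2/g^4\right\rceil\left\lceil 8\ln(L/\epsilon)\right\rceil\le C\ln(L/\epsilon)
\label{eq:1d}
\end{equation}
\emph{rounds, each using two copies.} Here $g=\min_x|G_{x,x+1}|$ and $M=\max_x\av{(n_x+1)^2}$.

These results rest on two properties of the resource, which we derive before describing the protocol. The first is that every site $x$ and every bond $xy$ obey
\begin{equation}
\av{n_x^2}\le C,\qquad G_{xy}\ge c.
\label{eq:local}
\end{equation}
For the second, let $(\alpha_x)$ be a sample from the Husimi distribution, that is, the outcome of the coherent-state measurement $\bigotimes_x\ket{\alpha_x}\bra{\alpha_x}\,d^2\alpha_x/\pi$. There are constants $\lambda,\gamma>0$ such that, for every set $\Gamma$ of oriented bonds with no common sites and all angles $\theta_{xy}=\pm\pi/4$,
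\begin{equation}
\mathbb E\exp\Big[-2\lambda\sum_{xy\in\Gamma}\re\big(e^{i\theta_{xy}}\alpha_x^*\alpha_y\big)\Big]\le e^{-\gamma|\Gamma|}.
\label{eq:ld}
\end{equation}

In the derivation we take $T>0$. The constants are uniform in $T$, so the ground state follows as a limit. We also take the sides of $\Lambda$ to exceed a constant. This loses nothing: for bounded $w$, Eq.~\eqref{eq:2d} holds by enlarging $C$, and in the finitely many shorter chains $G_{xy}$ is positive and continuous on $[0,T_0]$.

We will need Eq.~\eqref{eq:local} for a whole family of Hamiltonians, with couplings
\begin{equation}
(1-2\eta)J\le J_{xy}\le J,\qquad U/2\le U_x\le U,
\label{eq:family}
\end{equation}
where $\eta\le1/4$ is chosen below. Until Eq.~\eqref{eq:local} is established, $H$ denotes any member of this family. Two elementary facts are used throughout. First, $e^{-H/T}$ has nonnegative matrix elements in the occupation basis, so every product of $b$'s and $b^\dag$'s has a nonnegative expectation. We call this positivity. Second, by the Cauchy-Schwarz inequality, a number-conserving polynomial of degree at most four, with bounded coefficients and on boundedly many sites, is bounded as a quadratic form by $C\sum_x[1+n_x(n_x-1)]$ over those sites.

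We begin by showing that the $n$-particle ground energy lies above the band bottom:
\begin{equation}
E_n\ge n(-2dJ+\kappa)\qquad(n\ge N),
\label{eq:kappa}
\end{equation}
with $\kappa>0$ independent of $\eta$. By positivity it suffices to treat $J_{xy}=J$ and $U_x=U/2$. Fix an integer $R_0\ge\max(2,2/\nu)$ and cut $\Lambda$ into boxes with sides between $R_0$ and $2R_0$. There are at most $N/2$ boxes. The operator $H+2dJn$ is at least the sum over boxes of
\[
J\sum_{\langle xy\rangle}(b_x-b_y)^\dag(b_x-b_y)+\frac U4\sum_x n_x(n_x-1).
\]
For two atoms this operator is at least some $e>0$, because its first term vanishes only on the uniform condensate, where the second does not. For $m\ge2$ atoms it has the first-quantized form
\[
\sum_a t_a+\sum_{a<a'}v_{aa'}\ge\frac1{m-1}\sum_{a<a'}(t_a+t_{a'}+v_{aa'})\ge\frac{me}2 .
\]
Every box therefore contributes at least $(m-1)e/2$, which gives Eq.~\eqref{eq:kappa} with $\kappa=e/4$.

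Next we bound the occupations from above. (Related bounds appear in Ref.~\cite{KK}.) Let $F_n$ be the $n$-particle free energy and $\mu_n=F_n-F_{n-1}$. If $O$ maps $n$ particles to $m$, set $u=\av{O^\dag O}_n$ and $v=\av{OO^\dag}_m$. Jensen's inequality for $\Tr_n(O^\dag e^{-H/T}O)$, written in the energy eigenbasis, gives the energy-entropy inequality \cite{BR}
\begin{equation}
\av{O^\dag[H,O]}_n-(F_m-F_n)u\ge Tu\ln(u/v)\ge T(u-v).
\label{eq:eeb}
\end{equation}
We apply it using $[H,b_x]=\sum_yJ_{xy}b_y-U_xn_xb_x$. Write $H=K+V$ for the hopping and interaction parts. Taking $O=b_x$, then $O=b_x^\dag$, and summing each inequality over $x$ gives
\begin{equation}
\frac{E_n-T|\Lambda|}{n}\le\mu_n\le\frac{\av{K+2V}_{n-1}+2Un}{n-1+|\Lambda|}\le C
\qquad(1\le n\le N+1).
\label{eq:mu}
\end{equation}
The first step uses $\av{K+2V}_n\ge E_n$. The last uses $|\av K_n|\le2dJn$ and $\av H_n\le E_n+T(n+|\Lambda|)\ln2\le C|\Lambda|$.

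For a single site, $O=b_x$ gives
\[
U_x\av{n_x(n_x-1)}_n\le\mu_n\bar n_x+J\sum_{y\sim x}\sqrt{\bar n_x\bar n_y}
+T\bar n_x\ln\frac{1+\av{n_x}_{n-1}}{\bar n_x},
\]
with $\bar n$ evaluated for $n$ particles. Choose $x$ and $n\le N+1$ to maximize $\bar n_x$. The last term is then at most $T$, so $(U/2)\bar n_x(\bar n_x-1)\le C\bar n_x+T$, and all densities are bounded. Returning to an arbitrary site,
\begin{equation}
\av{n_x^2}\le C\sqrt{\bar n_x}\le C.
\label{eq:upper}
\end{equation}

We now show that no site is nearly empty. Choose $\eta$ and an integer $R$ such that
\[
2dJ(1-2\eta)\cos\frac{\pi}{R+1}\ge2dJ-\frac\kappa2 .
\]
In any cube of side $R$, let $f\ge0$ be the normalized lowest sine mode, $b_f=\sum_xf_xb_x$, and $r$ the largest density in the cube. Positivity gives $\av{b_fb_y^\dag}\ge f_y$. Cauchy-Schwarz and Eq.~\eqref{eq:upper} give $\av{b_fb_x^\dag n_x}\le C\bar n_x^{1/4}$. Hence
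\[
\av{b_f[H,b_f^\dag]}_N\le-2dJ+\kappa/2+Cr^{1/4}.
\]
On the other hand, take $O=b_f^\dag$ in Eq.~\eqref{eq:eeb}, for which $1\le u\le1+Cr$ and $v\le C$. With Eqs.~\eqref{eq:kappa} and \eqref{eq:mu}, this bounds the same quantity below by $-2dJ+\kappa-CT-Cr$. Thus $r\ge c$ whenever $T$ is below some constant $T_1>0$.

This lower bound spreads through the cube. For neighbors $x,y$, the identity $\av{[H,b_y^\dag b_x]}=0$ reads
\[
\sum_zJ_{yz}G_{zx}+U_x\av{b_y^\dag n_xb_x}=\sum_zJ_{xz}G_{yz}+U_y\av{(n_y-1)b_y^\dag b_x}.
\]
By positivity the left side is at least $J_{xy}\bar n_x$. By Cauchy-Schwarz and Eq.~\eqref{eq:upper} the right side is at most $C\bar n_y^{1/4}$. At most $dR$ such steps give $\bar n_y\ge c$ at every site.

For $T\ge T_1$ we instead use Eq.~\eqref{eq:eeb} with $O=b_x^\dag$ acting on $N-1$ particles. Its left side is at most $C$, while $u\ge1$ and $v=\bar n_x$, so $\bar n_x\ge e^{-C/T_1}$. In both cases the densities exceed a constant $n_{\min}>0$.

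To pass from density to coherence, put $h=b_x^\dag b_y+{\rm h.c.}$ and $\chi=\partial\av h/\partial J_{xy}$. In terms of the Gibbs weights $p_a$ and energy differences $\omega_{aa'}=E^{(a')}-E^{(a)}$,
\[
\chi=\sum_{aa'}W_{aa'},\qquad W_{aa'}=|(h-\av h)_{aa'}|^2\,\frac{p_a-p_{a'}}{\omega_{aa'}}\ge0 .
\]
Moreover ${\rm Var}\,h=\sum W(\omega/2)\coth(\omega/2T)$ and $\sum W\omega^2=\av{[h,[H,h]]}\le C$. The inequality $s\coth s\le1+|s|$ and Cauchy-Schwarz then give a standard estimate \cite{DLS},
\[
n_{\min}-\av h^2\le{\rm Var}\,h\le T\chi+C\sqrt\chi ,
\]
where the first step is positivity. So $\av h$ is nonnegative and nondecreasing in $J_{xy}$, with slope at least $c$ as long as $\av h^2\le n_{\min}/2$. It follows that $\av h=2G_{xy}\ge c$ once $J_{xy}\ge(1-\eta)J$. This proves Eq.~\eqref{eq:local} for all such members of the family.

We turn to Eq.~\eqref{eq:ld}, with $H$ again given by Eq.~\eqref{eq:H}. The idea is to bound its left side by the free energy cost of weakening the bonds in $\Gamma$. On each such bond define modes $a_\pm=(b_x\pm e^{i\theta_{xy}}b_y)/\sqrt2$, with occupations $n_\pm$ and Husimi amplitudes $\alpha_\pm$. Then $2\re(e^{i\theta_{xy}}\alpha_x^*\alpha_y)=|\alpha_+|^2-|\alpha_-|^2$. For one mode and $0<\lambda<1$,
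\[
\int\frac{d^2\alpha}{\pi}\,e^{\mp\lambda|\alpha|^2}\ket\alpha\bra\alpha=(1\pm\lambda)^{-n-1}.
\]
The left side of Eq.~\eqref{eq:ld} therefore equals $(1-\lambda^2)^{-|\Gamma|}\av{e^{-S}}$, where
\[
S=\sum_{xy\in\Gamma}\big[n_+\ln(1+\lambda)+n_-\ln(1-\lambda)\big].
\]

All operators below act on the finite-dimensional $N$-particle space, and $F[\,\cdot\,]$ is the free energy at temperature $T$. The operator $Y(t)=e^{-tH/T_0}e^{-tS}$ satisfies
\[
T_0\,\dot Y=-Y\,(e^{tS}He^{-tS}+T_0S).
\]
Let $H_t$ be the Hermitian part of the bracket. Then $Y(1)$ is the limit of products of $m$ factors $e^{-H_t/(mT_0)}$, with $t=1/m,2/m,\dots,1$, interleaved with unitaries. Put $q=T_0/T\ge1$. H\"older's inequality, with Schatten exponent $mq$ for each factor, gives
\[
\|Y(1)\|_q\le\exp\Big(-\frac1{T_0}\int_0^1F[H_t]\,dt\Big).
\]
Applying H\"older once more, to $\Tr e^{-H/T}e^{-S}=\Tr e^{-(1-1/q)H/T}Y(1)$, we find
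\begin{equation}
\av{e^{-S}}\le\exp\Big(-\frac1{T_0}\int_0^1\big(F[H_t]-F[H]\big)\,dt\Big).
\label{eq:holder}
\end{equation}

To estimate $H_t$, expand $H$ in normal-ordered monomials, using the modes $a_\pm$ on $\Gamma$. Conjugation by $e^{tS}$ multiplies each monomial by $e^{t\xi}$, with $\xi=O(\lambda)$ real. Taking the Hermitian part replaces this factor by $\cosh t\xi=1+O(\lambda^2)$, so the first order cancels. The affected monomials live on the set $\Omega$ of sites in or adjacent to $\Gamma$. We have $|\Omega|\le C|\Gamma|$, and each site occurs in boundedly many of them. Expanding $S$ as well,
\[
H_t\ge H+\lambda T_0\sum_{xy\in\Gamma}\big(e^{i\theta_{xy}}b_x^\dag b_y+{\rm h.c.}\big)
-C\lambda^2\sum_{x\in\Omega}[1+n_x(n_x-1)].
\]

Apart from the constant $-C\lambda^2|\Omega|$, the right side is a Bose-Hubbard Hamiltonian. Its repulsion is slightly reduced on $\Omega$, and its hopping on $\Gamma$ is $J-\lambda T_0e^{\pm i\pi/4}$. Let $H'$ be obtained from it by replacing each hopping amplitude by its modulus. This can only lower the free energy, since it replaces every term in the Trotter expansion of the partition function by its absolute value. For small $\lambda$, $H'$ belongs to the family \eqref{eq:family}, and its hopping on $\Gamma$ lies between $(1-\eta)J$ and $J-\lambda T_0/2$. The Gibbs variational principle and Eq.~\eqref{eq:local}, applied to $H'$, give
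\[
F[H']-F[H]\ge\av{H'-H}_{H'}\ge(c\lambda-C\lambda^2)|\Gamma|.
\]
Hence $F[H_t]-F[H]\ge(c\lambda-C\lambda^2)|\Gamma|$ for all $t$. Inserting this in Eq.~\eqref{eq:holder} and fixing $\lambda$ small enough proves Eq.~\eqref{eq:ld}.

We can now describe the transfer. Each patch $p$ holds one qubit with Pauli operators $X_p,Z_p$. As in Ref.~\cite{Melko}, it is a single atom in a double well, so its rotations respect the SSR. All qubits start with $X_p=1$, and the procedure has three steps.

\textcircled{\scriptsize 1} Each patch applies the gate $\ket0\bra0+\ket1\bra1\otimes(-1)^{N_p}$, where $N_p$ counts its atoms in the first copy. This is a conditional phase of $\pi$ per atom, of the kind produced by controlled collisions \cite{Jaksch}.

\textcircled{\scriptsize 2} Each patch measures its atoms in both copies, as specified below. These two steps may be carried out $k$ times with fresh copies and the same qubits. The pooled record is used to form an estimate $\zeta=\pm1$ of $Z_AZ_B$.

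\textcircled{\scriptsize 3} Every qubit other than $Q_A$ and $Q_B$ is measured in the $X$ basis. Patch $B$ applies $Z_B$ if the product of these outcomes differs from $(-1)^{kN}$, and applies $X_B$ if $\zeta=-1$.

The gates map $X_p$ to $X_p(-1)^{N_p}$, and hence map $\prod_pX_p$ to $(-1)^N\prod_pX_p$. This operator acts on the qubits alone, so no measurement of the atoms disturbs it. The output therefore has $X_AX_B=1$ exactly. The $Z_p$ commute with the gates. In computing the joint statistics of $Z_AZ_B$ and the record, they can thus be treated as independent random signs $z_p$ that multiply the field of the first copy. Since $X_AX_B=Z_AZ_B=1$ defines $\ket{\Phi^+}$,
\begin{equation}
\epsilon=\Pr(\zeta\ne z_Az_B).
\label{eq:reduce}
\end{equation}

In the chain, the second step is the beam splitter and atom count of Ref.~\cite{Islam}, with full number resolution. Let $b'_x$ belong to the second copy. The difference of the two counts at site $x$ measures $z_xD_x$, where $D_x=i(b_x^\dag b'_x-{\rm h.c.})$. Each copy has a definite particle number, so for neighboring sites
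\[
\av{D_xD_y}=2|G_{xy}|^2\ge2g^2,\qquad\av{D_x^2D_y^2}\le16M^2 .
\]
The second bound holds because $D_xD_y$ is a sum of four monomials $O$, each with $\av{O^\dag O}\le M^2$.

Average the product of the two readings over $\lceil16M^2/g^4\rceil$ rounds. By Chebyshev's inequality, its sign equals $z_xz_y$ with probability at least $3/4$. By Hoeffding's inequality, a majority vote over $m$ such groups fails with probability at most $e^{-m/8}$. Taking $\zeta$ to be the product of the votes along the chain gives $\epsilon\le Le^{-m/8}$. With Eq.~\eqref{eq:local}, this proves Eq.~\eqref{eq:1d}. The explicit value of $k$ applies to any state of definite $N$ with $g>0$, in equilibrium or not.

In two dimensions we take $k=1$ and use the coherent-state measurement on both copies, averaged over one common phase $\phi_p$ in each patch. The averaging makes every measurement operator commute with the number of atoms in the patch. Physically this is heterodyne detection against a local atomic reservoir of unknown phase \cite{BRS,Gross}. The outcomes in patch $p$ are $z_pe^{i\phi_p}\alpha_x$ and $e^{i\phi_p}\alpha'_x$, where $\alpha$ and $\alpha'$ are independent Husimi samples.

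Call a pair of adjacent patches a link. To each link $pp'$ assign the $w-2$ bonds from $p$ to $p'$ that avoid the corners of the patches. No two of these bonds share a site, even across different links. Define
\[
\sigma=\sum_{xy}\alpha_x^*\alpha_y,\qquad\sigma'=\sum_{xy}\alpha_x'^{\,*}\alpha'_y ,
\]
summed over the bonds of the link. The record contains $z_pz_{p'}\sigma$ and $\sigma'$, each multiplied by the same unknown phase. It therefore determines the vote $z_pz_{p'}\,{\rm sgn}\re(\sigma^*\sigma')$.

A vote equals $z_pz_{p'}$ if $\sigma$ and $\sigma'$ both have argument in $(-\pi/4,\pi/4)$. A wrong vote thus requires one of four events: $\re(e^{\pm i\pi/4}\sigma)\le0$ or $\re(e^{\pm i\pi/4}\sigma')\le0$. Choose one event for each of $m$ links, and apply Markov's inequality and Eq.~\eqref{eq:ld} to each copy. Summing over the $4^m$ choices gives
\begin{equation}
\Pr(m\text{ given links all vote wrongly})\le\delta^m,\qquad\delta=4e^{-\gamma(w-2)}.
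\label{eq:links}
\end{equation}
This is all the independence that a Peierls argument \cite{DKLP} needs.

Choose signs $\hat z_p$ whose products agree with as many votes as possible, and set $\zeta=\hat z_A\hat z_B$. Suppose $\zeta$ is wrong. After a global flip of $\hat z$, the set $\{p:\hat z_p\ne z_p\}$ contains $A$ but not $B$. Remove its connected component containing $A$, and let $\mathcal D$ be the component of the remaining patches that contains $B$. Both $\mathcal D$ and its complement are connected, and $\hat z_p\hat z_{p'}\ne z_pz_{p'}$ on every link between them. At least half the links of this cut voted wrongly, since otherwise flipping $\hat z$ on $\mathcal D$ would improve the agreement.

It remains to count such cuts with $m$ links. Fix a shortest path of patches from $A$ to $B$. We claim the cut crosses it within $m$ steps of one end. For $m\ge L/w$ this holds because the path has fewer than $2m$ steps. For $m<L/w$, some row and some column contain no link of the cut, and together they lie on one side of it. Every row or column meeting the other side then contains a link of the cut. That side has diameter less than $m$ in the lattice distance, which proves the claim.

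The cut is a self-avoiding path or loop in the dual lattice, so there are at most $2m\cdot m3^{m-1}$ possibilities. For $6\sqrt\delta\le1/4$, Eqs.~\eqref{eq:reduce} and \eqref{eq:links} give
\[
\epsilon\le\sum_{m\ge1}2m^23^{m-1}\,2^m\delta^{m/2}\le12\sqrt\delta=24\,e^{-\gamma(w-2)/2}.
\]
This proves Eq.~\eqref{eq:2d}.

Patch size can be traded for copies. Take single-site patches and sum $\sigma$ and $\sigma'$ over $k$ rounds measured against the same local reservoirs. Any $m$ bonds include at least $m/4$ with no common site, so Eq.~\eqref{eq:links} holds with $\delta=(4e^{-\gamma k})^{1/4}$. Strictly on-site operations on $O(\log1/\epsilon)$ copies therefore also work at any distance in two dimensions.

The entanglement in the register can be evaluated in closed form. Because $X_AX_B=1$, applying $Z_AZ_B$ with probability $1/2$ leaves the state
\[
\rho_{Q_AQ_B}=(1-\epsilon)\ket{\Phi^+}\bra{\Phi^+}+\epsilon\ket{\Psi^+}\bra{\Psi^+},
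\]
with $\ket{\Psi^+}=(\ket{01}+\ket{10})/\sqrt2$. Let $h_2$ be the binary entropy and $\epsilon\le1/2$. The logarithmic negativity, entanglement of formation \cite{Wootters} and R\'enyi mutual information studied in Ref.~\cite{Melko} are, in bits,
\begin{align*}
E_{\mathcal N}&=1+\log_2(1-\epsilon),\\
E_F&=h_2\Big(\tfrac12+\sqrt{\epsilon(1-\epsilon)}\Big),\\
I_2&=2+\log_2\big[(1-\epsilon)^2+\epsilon^2\big].
\end{align*}
Both entanglement measures approach their maximum of one. A measurement of $I_2$ determines them without the model-dependent calibration needed in Ref.~\cite{Melko}.

To conclude, two copies of a two-dimensional Bose-Hubbard state deterministically entangle qubits at any distance and to any desired fidelity. A chain does so with logarithmically many copies. This holds in the Mott insulator, in the superfluid and at the transition between them. It also holds at every finite temperature, where the pure-state theory of assisted distillation \cite{SVW,HOW} does not apply. A fixed charge is known to keep hot states entangled \cite{Negari,Mo}, and here that entanglement is converted into a nearly perfect remote Bell pair.

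The analysis has limits. The constants in Eq.~\eqref{eq:2d} are not optimized, and we do not claim that the patches they require are small. We assume ideal operations and a known parity of $N$. Phase errors on the helper qubits accumulate with their number and are not corrected. It remains open whether a single copy suffices at $U>0$, and whether the factor $\log L$ can be removed in a superfluid chain.

\begin{thebibliography}{99}
\bibitem{Islam} R. Islam \emph{et al.}, Nature {\bf 528}, 77 (2015).
\bibitem{Melko} R. G. Melko, C. M. Herdman, D. Iouchtchenko, P.-N. Roy, and A. Del Maestro, Phys. Rev. A {\bf 93}, 042336 (2016); arXiv:1512.06462.
\bibitem{WV} H. M. Wiseman and J. A. Vaccaro, Phys. Rev. Lett. {\bf 91}, 097902 (2003).
\bibitem{Barghathi} H. Barghathi, C. M. Herdman, and A. Del Maestro, Phys. Rev. Lett. {\bf 121}, 150501 (2018).
\bibitem{Casiano} E. Casiano-Diaz, C. M. Herdman, and A. Del Maestro, SciPost Phys. {\bf 14}, 054 (2023).
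\bibitem{Lukin} A. Lukin \emph{et al.}, Science {\bf 364}, 256 (2019).
\bibitem{VPC} F. Verstraete, M. Popp, and J. I. Cirac, Phys. Rev. Lett. {\bf 92}, 027901 (2004).
\bibitem{SVW} J. A. Smolin, F. Verstraete, and A. Winter, Phys. Rev. A {\bf 72}, 052317 (2005).
\bibitem{HOW} M. Horodecki, J. Oppenheim, and A. Winter, Nature {\bf 436}, 673 (2005).
\bibitem{RBH} R. Raussendorf, S. Bravyi, and J. Harrington, Phys. Rev. A {\bf 71}, 062313 (2005).
\bibitem{TTVV} N. Tantivasadakarn, R. Thorngren, A. Vishwanath, and R. Verresen, Phys. Rev. X {\bf 14}, 021040 (2024).
\bibitem{MHM} M. McGinley, W. W. Ho, and D. Malz, Phys. Rev. X {\bf 15}, 021059 (2025).
\bibitem{Cheng} Z. Cheng, R. Wen, S. Gopalakrishnan, R. Vasseur, and A. C. Potter, Phys. Rev. B {\bf 109}, 195128 (2024).
\bibitem{Khanna} K. Khanna and R. Vasseur, arXiv:2512.13809.
\bibitem{BRS} S. D. Bartlett, T. Rudolph, and R. W. Spekkens, Rev. Mod. Phys. {\bf 79}, 555 (2007).
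\bibitem{NM} K. Nemoto and W. J. Munro, Phys. Rev. Lett. {\bf 93}, 250502 (2004).
\bibitem{DKLP} E. Dennis, A. Kitaev, A. Landahl, and J. Preskill, J. Math. Phys. {\bf 43}, 4452 (2002).
\bibitem{Perseguers} S. Perseguers \emph{et al.}, Phys. Rev. A {\bf 78}, 062324 (2008).
\bibitem{Zhu} G.-Y. Zhu, N. Tantivasadakarn, A. Vishwanath, S. Trebst, and R. Verresen, Phys. Rev. Lett. {\bf 131}, 200201 (2023).
\bibitem{KK} D. Kim and T. Kuwahara, arXiv:2411.02157.
\bibitem{BR} O. Bratteli and D. W. Robinson, \emph{Operator Algebras and Quantum Statistical Mechanics 2} (Springer, 1997), Sec.~5.3.
\bibitem{DLS} F. J. Dyson, E. H. Lieb, and B. Simon, J. Stat. Phys. {\bf 18}, 335 (1978).
\bibitem{Jaksch} D. Jaksch, H.-J. Briegel, J. I. Cirac, C. W. Gardiner, and P. Zoller, Phys. Rev. Lett. {\bf 82}, 1975 (1999).
\bibitem{Gross} C. Gross \emph{et al.}, Nature {\bf 480}, 219 (2011).
\bibitem{Wootters} W. K. Wootters, Phys. Rev. Lett. {\bf 80}, 2245 (1998).
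\bibitem{Negari} A.-R. Negari, L. A. Lessa, and S. Sahu, \emph{Symmetry enforces entanglement at high temperatures}, arXiv preprint (2025).
\bibitem{Mo} S. Mo, E. Altman, and S. J. Garratt, arXiv:2610.00826.
\end{thebibliography}

\end{document}
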